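\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[authoryear]{natbib}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ch}{\mathcal{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Stable and Fair Lotteries under General Substitutable Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

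\begin{abstract}
We study lotteries in two-sided many-to-many matching markets with ties.
Imamura and Kawase (2026) proved that ex ante stable and fair lotteries exist when valuations are M$^\natural$-concave.
We prove that they exist whenever each agent's choice is substitutable and obeys the law of aggregate demand under every tie-breaking order.
No valuations are needed, and agents who do have M$^\natural$-concave valuations keep their cardinal guarantees.
Both conditions are necessary in a maximal domain sense: if the choice function of one firm violates either, existence fails in a market where all other agents have unit demand and there is at most one tie.
The proof replaces polyhedral decomposition by a topological theorem that makes supply equal demand in every realization of a lottery.

\medskip
\noindent\textsc{Keywords:} Two-sided matching, random allocation, ex ante stability, substitutability, law of aggregate demand, maximal domain.
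\end{abstract}

\section{Introduction}\label{sec:intro}

A matching market with ties must randomize if it is to treat tied agents alike.
Drawing a tie-breaking order and running deferred acceptance yields a stable matching in every realization, but the lottery as a whole can be unstable and unfair.
A student may want a school in some realizations while the school wants her in others, and two students with the same priority may have different chances at a school that both want.
\citet{kesten2015} and \citet{cookson2025} showed how to remove both defects under responsive preferences.
\citet{IK2026} did so for M$^\natural$-concave valuations, which is the most general result we know of.

The deterministic theory of matching rests on weaker assumptions.
It asks that choices be \emph{substitutable} and satisfy the \emph{law of aggregate demand} \citep{AG2003,HM2005}.
These conditions are ordinal, and a choice rule that meets them need not come from any M$^\natural$-concave valuation.
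In a simple family of such rules, almost none does (Proposition~\ref{prop:not-concave}).
For these rules, it was not known whether ex ante stability and fairness can be achieved together.

A firm that can replace two juniors by one senior shows the difficulty.
The firm hires the juniors $a$ and $b$ unless the senior $e$ applies, in which case it hires $e$ alone.
Suppose that $e$ applies exactly when she loses a fair coin toss for a job she likes better.
Rejected juniors turn to a second firm, which has one seat and prefers $a$ to $b$.
On average that firm receives one applicant, exactly its capacity.
Yet half of the time its seat is empty, and half of the time it turns $b$ away, and thus it forms an ex ante blocking pair with $b$.
The first firm's choice is substitutable, but it correlates the two rejections in a way that the rest of the market cannot absorb.

This firm violates the law of aggregate demand, which leads to two questions.
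Is that violation the only obstacle?
If it is, how can the correlations created by many firms be controlled at once?
The method of \citet{IK2026} extends each valuation to fractional bundles, finds a stable fractional allocation, and decomposes it by the intersection theorem for M$^\natural$-convex sets.
A general choice rule supplies neither the valuation for the first step nor the convex sets for the last.

We first prove that there is no other obstacle.
A stable and fair lottery exists whenever every agent's choice is substitutable and obeys the law of aggregate demand, however her ties are broken (Theorem~\ref{thm:main}).
The result allows ties on both sides and several contracts per pair.
Stability and fairness are imposed across the realizations of the lottery, using choice correspondences alone.
In addition, every agent who has an M$^\natural$-concave valuation can be given the stronger, cardinal guarantees of \citet{IK2026}, whatever the other agents' choice rules are.
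Their existence theorem, together with its utility-preserving implementation, is therefore a special case.

The main step is a market-clearing theorem (Theorem~\ref{thm:clearing}).
We give each contract one integer \emph{level} on each side of the market, which controls its availability and its place in the tie-breaking order.
A fixed-point argument over random levels would equate the demands of the two sides only on average.
To equate them in every realization, we show that on a $d$-dimensional cell of the grid of levels, at most $d$ contracts can be in both excess demand and excess supply, and that equality forces a linear relation among them.
In linear models, a count of this kind proves the Birkhoff--von Neumann theorem.
Here it shows that a certain simplicial complex has no $(d-1)$-dimensional hole.
We can then find the fixed point among lotteries in which no excess demand changes sign.
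For these lotteries, an excess demand with mean zero is identically zero.

We next show that the conditions cannot be dropped.
A consistent choice function guarantees existence in every market if and only if it is substitutable and obeys the law of aggregate demand (Theorem~\ref{thm:maximal}).
Substitutability suffices for a deterministic stable matching, and thus the law of aggregate demand is exactly what fair randomization adds.
Two features of the M$^\natural$-concave theory do not carry over: a worker-optimal lottery need not exist, and utility preservation can fail for other valuations (Section~\ref{subsec:limits}).

\subsection{Related Work}
The closest paper is \citet{IK2026}, which builds on \citet{kesten2015}, \citet{cookson2025}, and \citet{AG2003}.
Our solution concept is the ordinal counterpart of the \emph{doubly-strong ex ante stability} studied there.
\citet{AG2003} and \citet{karzanov2024} take choices over divisible quantities as given and do not construct lotteries over indivisible contracts.
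Under strict preferences, random stable matchings are studied by \citet{RRV1993} and, with substitutability and the law of aggregate demand, by \citet{JNO2022}.
Without ties, a deterministic stable matching already meets our requirements.

Our assumption is a weakening of the path independence and law of aggregate demand for correspondences introduced by \citet{BIK2025}, who study deterministic stable matchings.
\citet{YHKY} characterize the corresponding choice functions by ordinal forms of concavity.
For the necessity of substitutability we use the standard argument of \citet{HM2005}; see also \citet{HK2008}.

On the methodological side, exact implementation of random allocations has relied on integral polyhedra \citep{edmonds1970,BCKM2013}.
Our count is modeled on the linear-algebraic rounding of \citet{BF1981}, which \citet{NV2018} combine with Scarf's lemma to obtain near-feasible stable matchings.
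Forbidding opposite signs is the direction-preserving condition of discrete fixed-point theorems \citep{IMT2005}.
Those theorems assume the condition on all cells of a subdivision, whereas we have to find the sets on which it holds.
Our use of two levels per contract, one of which binds, resembles the personalized waiting costs of \citet{GH2019}.

\section{Model}\label{sec:model}
We first describe choices and the solution concept, which are ordinal.
We then state the additional guarantees for agents with M$^\natural$-concave valuations.

\subsection{Choice Correspondences}
There are finite sets $I$ of workers and $J$ of firms, and a finite nonempty set $A$ of contracts.
Each contract has two parties, one worker and one firm.
Let $A_k$ be the set of contracts of agent $k$.
An \emph{allocation} is a set $X\subseteq A$, and $X_k=X\cap A_k$.
We write $X+a$ and $X-a$ for adding and removing a contract, with $X\pm\varnothing=X$.
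The vectors $\chi_a$ and $\chi_X$ are indicator vectors, and $\chi_\varnothing=0$.

Agent $k$ has a \emph{choice correspondence} $\Ch_k$, which assigns to each $X\subseteq A_k$ a nonempty family $\Ch_k(X)$ of subsets of $X$.
A single-valued correspondence is a \emph{choice function}.
A choice function $C$ is substitutable, size-monotone, and consistent, respectively, if
\begin{align*}
Y\subseteq X&\ \Longrightarrow\ C(X)\cap Y\subseteq C(Y),&&\text{(substitutability)}\\
Y\subseteq X&\ \Longrightarrow\ |C(Y)|\le|C(X)|,&&\text{(size monotonicity)}\\
C(X)\subseteq Y\subseteq X&\ \Longrightarrow\ C(Y)=C(X).&&\text{(consistency)}
\end{align*}
Size monotonicity is the law of aggregate demand.
The first two conditions imply the third, since they give $C(X)\subseteq C(Y)$ and $|C(Y)|\le|C(X)|$.

Let $\sigma$ be a linear order on $A_k$.
A set $Y$ \emph{beats} a different set $Y'$ under $\sigma$ if the first element of $Y\triangle Y'$ belongs to $Y$.
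This is a linear order on sets.
Let $C_k^\sigma(X)$ be the member of $\Ch_k(X)$ that beats all the others.
It depends only on the restriction of $\sigma$ to $X$.

\begin{definition}\label{def:admissible}
A choice correspondence $\Ch_k$ is \emph{admissible} if $C_k^\sigma$ is substitutable and size-monotone for every linear order $\sigma$.
\end{definition}

Thus, a choice function is admissible exactly when it is substitutable and size-monotone.
\citet{BIK2025} impose the same properties for tie-breaking by all generic weights, and the weights $2^{-1},2^{-2},\dots$ show that their correspondences are admissible.
Their class contains quotas and reserves with ties, and every correspondence induced by an M$^\natural$-concave valuation.
An agent has \emph{unit demand} if she has a weak order on $A_k\cup\{\varnothing\}$ and may choose any one best available option.
Such an agent is admissible.

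\subsection{Ex Ante Stability and Fairness}
A \emph{lottery} $\lambda$ is a probability distribution over allocations, and a \emph{realization} is an allocation in its support.
We write $\pi_a$ for the probability that contract $a$ is signed, and $\pi_k=(\pi_a)_{a\in A_k}$.

\begin{definition}\label{def:stable-fair}
Agent $k$ is \emph{satiated on} $T\subseteq A_k$ if every realization $X$ satisfies the following conditions.
\begin{itemize}
\item[(S)] $X_k\in\Ch_k(X_k\cup T')$ for every $T'\subseteq T$.
\item[(F)] If $a\in T\setminus X_k$, $a'\in X_k\cup\{\varnothing\}$, and $X_k+a-a'\in\Ch_k(X_k+a)$, then $a'\ne\varnothing$ and $\pi_{a'}\le\pi_a$.
\end{itemize}
A lottery is \emph{stable and fair} if there are sets $(T_k)_{k\in I\cup J}$ such that each agent $k$ is satiated on $T_k$ and each contract belongs to $T_k$ for at least one of its parties $k$.
\end{definition}

Condition (S) with $T'=\varnothing$ is individual rationality.
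For general $T'$, it says that $k$ never gains from access to contracts in $T$.
Every realization is therefore stable in the sense of \citet{AG2003} and \citet{fleiner2003}.
The requirement is ex ante because the sets $T_k$ are the same in all realizations: it cannot happen that a worker wants a contract in one realization and the firm wants it in another.
Condition (F) governs indifference.
If $k$ would be equally happy to add $a$, or to exchange a more likely contract for $a$, then she is not satiated on $a$, and the other party must be.
When all agents have unit demand and each pair has one contract, these are the four conditions that define doubly-strong ex ante stability in \citet{IK2026}.

The following consequence illustrates the strength of the fairness requirement.
Suppose that each pair has one contract.
Two workers are \emph{interchangeable} if exchanging their contracts leaves every firm's correspondence unchanged.

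\begin{proposition}\label{prop:envy}
Let $i$ and $i'$ be interchangeable workers with unit demand.
In a stable and fair lottery, the assignment of $i$ first-order stochastically dominates that of $i'$ according to the preference of $i$.
\end{proposition}
\begin{proof}
Let $U$ be an upper contour set of the preference of $i$.
If $i$ always receives an option in $U$, there is nothing to prove.
Otherwise some realized option of $i$ is worse than every member of $U$.
By (S), $U$ consists of firms, and $(i,j)\notin T_i$ for every $j\in U$.
Hence, $(i,j)\in T_j$.
If $\pi_{ij}<\pi_{i'j}$, then $j$ hires $i'$ but not $i$ in some realization $X$.
By (S) and interchangeability, $X_j+(i,j)-(i',j)\in\Ch_j(X_j+(i,j))$, contrary to (F).
Thus, $\pi_{ij}\ge\pi_{i'j}$ for all $j\in U$, and we sum over $U$.
\end{proof}

\subsection{Discrete-Concave Agents}
A valuation $v_k\colon2^{A_k}\to\RR\cup\{-\infty\}$ with $v_k(\varnothing)=0$ is \emph{M$^\natural$-concave} if, for all $X,Y$ of finite value and $a\in X\setminus Y$, there is $b\in(Y\setminus X)\cup\{\varnothing\}$ with
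\begin{equation}\label{eq:exchange}
v_k(X)+v_k(Y)\le v_k(X-a+b)+v_k(Y+a-b).
\end{equation}
It \emph{induces} the correspondence $\Ch_k(X)=\argmax_{Y\subseteq X}v_k(Y)$.
Its \emph{concave closure} $\overline v_k(y)$ is the largest expected value of a lottery over bundles with marginals $y$, and is $-\infty$ if there is no such lottery of finite value.

\begin{definition}\label{def:cardinal}
An agent $k$ with valuation $v_k$ is \emph{cardinally satiated on} $T\subseteq A_k$ if
\begin{itemize}
\item[(C1)] $\EE_\lambda[v_k(X_k)]=\overline v_k(\pi_k)$;
\item[(C2)] $\overline v_k(y)\le\overline v_k(\pi_k)$ whenever $y_a\le\pi_a$ for all $a\notin T$; and
\item[(C3)] $\overline v_k(\pi_k+\delta(\chi_a-\chi_{a'}))<\overline v_k(\pi_k)$ whenever $\delta>0$, $a\in T$, and either $a'=\varnothing$ or $a'\in A_k$ with $\pi_a<\pi_{a'}$.
\end{itemize}
\end{definition}

Cardinal satiation implies satiation.
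Indeed, if (S) or (F) fails at $X$, replace $X_k$ in that realization by the bundle witnessing the failure.
By (C1), the new marginals violate (C2) or (C3), respectively.
The converse can fail, because (C2) and (C3) also let the agent regroup her contracts across realizations.

Suppose that all agents are cardinally satiated and that the sets $T_k$ cover each contract.
Then, (C2) and (C3) make $\pi$ doubly-strong ex ante stable in the sense of \citet{IK2026}, and (C1) says that $\lambda$ is a utility-preserving implementation.\footnote{Their model with $q$ units per pair is obtained by giving each pair $q$ parallel contracts. This preserves M$^\natural$-concavity. The concave closure then depends only on the total probability of each pair's contracts, and thus (C3) forces those contracts to be equally likely. Comparisons between contracts are therefore comparisons between pairs.}

The next example shows how much larger the admissible class is.

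\begin{example}\label{ex:juniors}
Fix $m\ge2$.
A firm can hire seniors $1,\dots,2m$ and juniors $r$ and $b$.
Let $f$ be any map from the $m$-element sets of seniors to $\{r,b\}$.
The firm hires the set $S$ of all available seniors, and then adds available juniors until it has $m+1$ workers.
If $|S|=m$ and both juniors are available, it takes $f(S)$.
Call this choice function $C_f$.
A hired junior is still hired when another applicant withdraws, and $|C_f(X)|=\max\{|S|,\min\{|X|,m+1\}\}$.
Hence, $C_f$ is admissible for every $f$.
\end{example}

\begin{proposition}\label{prop:not-concave}
The fraction of maps $f$ for which $C_f$ is induced by an M$^\natural$-concave valuation is at most $(63/64)^{\binom{2m-4}{m-2}}$.
\end{proposition}
The proof is in Appendix~\ref{app:proofs}.

\section{Existence of Stable and Fair Lotteries}\label{sec:existence}
This section proves the existence theorem.
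We first encode each agent's choices in a demand system on a grid.
We then show that any two demand systems can be cleared in every realization.
Finally, we refine the grid and pass to the limit.

\subsection{Demand Systems}\label{subsec:demand}
Fix a positive integer $L$.
A \emph{level vector} on a set $E$ of contracts is a point $p\in\{0,\dots,L\}^E$.
A higher level makes a contract less attractive.

\begin{definition}\label{def:demand}
A map $D\colon\{0,\dots,L\}^E\to2^E$ is a \emph{demand system} if the following hold for all $p$ and $a$.
\begin{itemize}
\item[(D1)] If $p_a<L$, then either $D(p+\chi_a)=D(p)$, or $a\in D(p)$ and $D(p+\chi_a)=D(p)-a+b$ for some $b\in(E\setminus D(p))\cup\{\varnothing\}$.
\item[(D2)] If $p_a=L$, then $a\notin D(p)$.
\end{itemize}
\end{definition}
Demand systems on disjoint sets of contracts combine into a demand system on their union.

Let $M<L$ be a positive integer.
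For a level vector $p$ on $A_k$, let $B(p)=\{a\in A_k:p_a\le M\}$.
Let $\sigma(p)$ order $A_k$ by increasing level, using a fixed order within each level.
Define
\begin{equation}\label{eq:ordinal-demand}
D_k(p)\coloneqq C_k^{\sigma(p)}(B(p)).
\end{equation}

\begin{lemma}\label{lem:ordinal-demand}
If $\Ch_k$ is admissible, then \eqref{eq:ordinal-demand} is a demand system.
\end{lemma}
\begin{proof}
Condition (D2) holds because $L>M$.
For (D1), let $Y=D_k(p)$, $Y'=D_k(p+\chi_a)$, and $Z=B(p)-a$, and suppose that $Y\ne Y'$.
The order $\sigma'=\sigma(p+\chi_a)$ arises from $\sigma=\sigma(p)$ by moving $a$ later, and thus the two orders agree on $Z$.
We claim that $a\in Y$ and $Y'=C_k^\sigma(Z)$.

If $p_a>M$, then $Y=Y'$, which we have excluded.
If $p_a=M$, then $Y'=C_k^\sigma(Z)$ by definition, and consistency gives $a\in Y$.
If $p_a<M$, then $Y$ and $Y'$ both belong to $\Ch_k(B(p))$.
The first element of $Y\triangle Y'$ lies in $Y$ under $\sigma$ and in $Y'$ under $\sigma'$.
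Moving $a$ later changes the first element only if that element was $a$.
Hence, $a\in Y\setminus Y'$, and consistency gives $Y'=C_k^{\sigma'}(Z)=C_k^\sigma(Z)$.
This proves the claim.

Substitutability now gives $Y-a\subseteq Y'\subseteq Z$, and size monotonicity gives $|Y'|\le|Y|$.
\end{proof}

For an agent with an M$^\natural$-concave valuation, levels act as prices instead.
Given $\eps>0$, let $D_k(p)$ be the maximizer of
\begin{equation}\label{eq:cardinal-demand}
v_k(Y)+\eps\sum_{a\in Y}\Bigl(2-\frac{p_a}{M}+\eta_a\Bigr)\qquad(Y\subseteq A_k).
\end{equation}
Here $\eta\in(0,1/M)^{A_k}$ is chosen outside finitely many hyperplanes, so that the maximizer is unique for every $p$.
The following two lemmas are proved in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:cardinal-demand}
Let $v_k$ be M$^\natural$-concave.
If $\eps(L/M-3)$ exceeds every difference between finite values of $v_k$, then \eqref{eq:cardinal-demand} defines a demand system.
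\end{lemma}

\begin{lemma}\label{lem:certificate}
For every valuation $v_k$ there is $\eps_k>0$ with the following property.
Let $0<\eps\le\eps_k$, let $\lambda$ be a lottery, and let $t\in\RR^{A_k}$ satisfy $t\ge\pi_k$ with equality on $T$.
If $X_k$ maximizes $v_k(Y)+\eps\sum_{a\in Y}(2-t_a)$ in every realization $X$, then $k$ is cardinally satiated on $T$.
\end{lemma}

A \emph{cell} of the grid is a set $F=\{p+\chi_{S'}:S'\subseteq S\}$ of grid points, and its dimension is $|S|$.
A contract \emph{varies} on $F$ if it is demanded at some but not all points of $F$.
The next lemma is the only use we make of (D1).

\begin{lemma}\label{lem:count}
For any demand system $D$, at most $2d$ contracts vary on a cell of dimension $d$.
If exactly $2d$ contracts vary, then $|D|$ is constant on the cell.
\end{lemma}
\begin{proof}
By (D1), raising a level in $S$ never removes a contract outside $S$.
A varying contract outside $S$ is therefore absent from $D(p)$ and present in $D(p+\chi_S)$.
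An increasing path from $p$ to $p+\chi_S$ has $d$ steps, and each step adds at most one contract.
Hence, at most $d$ contracts outside $S$ vary, and at most $2d$ vary in all.
In the case of equality, every step of every such path adds a contract, and thus also removes one.
These paths cover the cell.
\end{proof}

\subsection{Market Clearing in Every Realization}\label{subsec:clearing}
Let $D_I$ and $D_J$ be demand systems on $A$, one for each side.
A \emph{profile} is a pair $p=(p^I,p^J)$ of level vectors, viewed as a point of $\{0,\dots,L\}^N$ with $N=2|A|$.

\begin{theorem}\label{thm:clearing}
For any two demand systems and any $M>0$, there is a probability distribution $\mu$ over profiles such that
\begin{enumerate}[(i)]
\item the support of $\mu$ lies in one cell;
\item $D_I(p^I)=D_J(p^J)$ for every $p\in\supp(\mu)$; and
\item $\min\{\EE_\mu[p^I_a],\EE_\mu[p^J_a]\}=M\Pr_\mu[a\in D_I(p^I)]$ for every $a\in A$.
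\end{enumerate}
\end{theorem}

Condition (iii) ties the level of a contract to its probability on at least one side, and it will yield fairness.
The difficulty is to obtain it together with (ii).

Define the \emph{excess demand} $\Phi(p)=\chi_{D_I(p^I)}-\chi_{D_J(p^J)}\in\{-1,0,1\}^A$.
A set of profiles is \emph{compatible} if it lies in one cell and no coordinate of $\Phi$ takes both values $1$ and $-1$ on it.
The compatible sets form a simplicial complex $\Sigma$ that contains every singleton.
A point of $\Sigma$ is a distribution over profiles with compatible support.
For a cell $F$, let $\Sigma(F)$ be the complex of compatible subsets of $F$.
Homology is reduced and has coefficients in $\ZZ/2\ZZ$; the standard facts we use are stated in Appendix~\ref{app:tools}.

\begin{lemma}\label{lem:no-hole}
For every cell $F$ of dimension $d\ge1$, we have $\widetilde H_{d-1}(\Sigma(F))=0$.
\end{lemma}
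\begin{proof}
Write $F=F_I\times F_J$, where the factors have dimensions $d_I+d_J=d$.
Let $V_I$ and $V_J$ be the sets of contracts that vary on $F_I$ under $D_I$ and on $F_J$ under $D_J$.
Let $R$ be the set of contracts $a$ for which $\Phi_a$ takes both values $1$ and $-1$ on $F$.
Then, $R\subseteq V_I\cap V_J$, and Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:count}
|R|\le\tfrac12(|V_I|+|V_J|)\le d_I+d_J=d.
\end{equation}

If $R=\varnothing$, then $\Sigma(F)$ is a simplex and we are done.
Otherwise, assign to each $p\in F$ the following face of the cube $[-1,1]^R$:
\[
G(p)\coloneqq\{t\in[-1,1]^R: t_a=\Phi_a(p)\text{ for every }a\in R\text{ with }\Phi_a(p)\ne0\}.
\]
A subset of $F$ is compatible if and only if its faces have a common point.
By the nerve theorem, $\Sigma(F)$ is homotopy equivalent to $U=\bigcup_{p\in F}G(p)$, which is a subcomplex of the cube.
Such a subcomplex has no nonzero cycle of dimension $|R|$ or more.
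This settles the case $|R|<d$.

Suppose that $|R|=d$.
Equality in \eqref{eq:count} gives $R=V_I=V_J$, $|V_I|=2d_I$, and $|V_J|=2d_J$.
Thus, $\Phi_a$ is constant on $F$ for $a\notin R$, and $|D_I|$ and $|D_J|$ are constant by Lemma~\ref{lem:count}.
It follows that $\sum_{a\in R}\Phi_a$ is a constant $\kappa$ on $F$.
If $U$ is the whole cube, it is contractible.
Otherwise, each $G(p)$ is a proper face, and a facet lies in $U$ only if it equals some $G(p)$.
For the facet $\{t_a=1\}$ this requires $\kappa=1$, and for the facet $\{t_a=-1\}$ it requires $\kappa=-1$.
Hence, $U$ is a proper subcomplex of the boundary of the cube, a sphere of dimension $d-1$, and $\widetilde H_{d-1}(U)=0$.
\end{proof}

The next lemma is the Poincar\'e--Miranda theorem with the box replaced by $\Sigma$.

\begin{lemma}\label{lem:zero}
Let $g\colon\Sigma\to\RR^N$ be continuous.
Suppose that, for every coordinate $s$, we have $g_s(\mu)\ge0$ if $\mu$ is supported on $\{p_s=0\}$, and $g_s(\mu)\le0$ if $\mu$ is supported on $\{p_s=L\}$.
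Then, $g$ has a zero.
\end{lemma}
\begin{proof}
The convex hulls of the cells make the box $K=[0,L]^N$ a cubical complex.
We construct a chain map $c$ from $K$ to $\Sigma$ such that $c(F)$ is a chain in $\Sigma(F)$ for every cell $F$.
Put $c(p)=p$ on vertices.
Let $F$ have dimension $d\ge1$, and suppose that $c$ is defined in lower dimensions.
Then, $c(\partial F)$ is a reduced $(d-1)$-cycle in $\Sigma(F)$.
By Lemma~\ref{lem:no-hole} it is the boundary of a $d$-chain in $\Sigma(F)$, which we take as $c(F)$.

Let $\Sigma'$ be the union of the complexes $\Sigma(F)$ over the cells on the boundary $\partial K$.
Let $z$ be the image under $c$ of the sum of all $(N-1)$-cells of $\partial K$.
It is a cycle in $\Sigma'$.
In $\Sigma$, it is the boundary of the image of the sum of all $N$-cells.

The mean map $\mu\mapsto\EE_\mu[p]$ sends $\Sigma'$ into $\partial K$ and each $\Sigma(F)$ into the convex hull of $F$.
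By the acyclic carrier theorem, it sends the class of $z$ to the fundamental class of $\partial K$.
Let $o$ be the center of $K$, and put $h(\mu)=o-\EE_\mu[p]$.
Then, $h\colon\Sigma'\to\RR^N\setminus\{0\}$ sends $z$ to a nonzero class in $\widetilde H_{N-1}(\RR^N\setminus\{0\})$.

Suppose that $g$ has no zero.
Since $z$ is a boundary in $\Sigma$, the map $g$ sends it to the zero class in $\widetilde H_{N-1}(\RR^N\setminus\{0\})$.
Now each $\mu\in\Sigma'$ is supported on some facet $\{p_s=0\}$ or $\{p_s=L\}$.
In the first case $h_s(\mu)>0$ and $g_s(\mu)\ge0$, and in the second $h_s(\mu)<0$ and $g_s(\mu)\le0$.
Hence, $(1-\theta)g+\theta h$ has no zero on $\Sigma'$ for any $\theta\in[0,1]$.
The maps $g$ and $h$ therefore send $z$ to the same class, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clearing}]
For each side $H\in\{I,J\}$ and each $a\in A$, define
\[
g_{H,a}(\mu)\coloneqq M\Pr\nolimits_\mu[a\in D_H(p^H)]-\min\{\EE_\mu[p^I_a],\EE_\mu[p^J_a]\}.
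\]
If $p^H_a=0$ on the support of $\mu$, the minimum vanishes and $g_{H,a}(\mu)\ge0$.
If $p^H_a=L$ on the support, the probability vanishes by (D2) and $g_{H,a}(\mu)\le0$.
By Lemma~\ref{lem:zero}, $g(\mu)=0$ for some $\mu$ with compatible support.
This gives (i) and (iii).
Subtracting $g_{J,a}(\mu)=0$ from $g_{I,a}(\mu)=0$ gives $\EE_\mu[\Phi_a]=0$.
Since $\Phi_a$ does not take both signs on the support, it is zero there.
This proves (ii).
\end{proof}

\subsection{From Levels to Stability and Fairness}
We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Suppose that every agent's choice correspondence is admissible.
Then, there is a stable and fair lottery with at most $|A|+1$ realizations.

Moreover, fix any set of agents whose correspondences are induced by given M$^\natural$-concave valuations.
The lottery and the sets $T_k$ can be chosen so that each of these agents is cardinally satiated on $T_k$.
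\end{theorem}
\begin{proof}
Call the agents in the fixed set \emph{cardinal} and the others \emph{ordinal}.
Choose $\eps>0$ that is at most $\eps_k$ for every cardinal agent.
Choose an integer $\ell\ge4$ such that Lemma~\ref{lem:cardinal-demand} applies to every cardinal agent when $L/M=\ell$.

For each positive integer $M$, put $L=\ell M$.
Define $D_k$ by \eqref{eq:ordinal-demand} for ordinal agents and by \eqref{eq:cardinal-demand} for cardinal agents.
Combine the workers' systems into $D_I$ and the firms' systems into $D_J$.
Let $\mu^M$ be given by Theorem~\ref{thm:clearing}, and let $\lambda^M$ be the distribution of the allocation $D_I(p^I)=D_J(p^J)$, with marginals $\pi^M$.
Write $p^k$ for the restriction to $A_k$ of the level vector of $k$'s side, and set
\[
t^{k,M}\coloneqq\EE_{\mu^M}[p^k]/M,\qquad T_k^M\coloneqq\{a\in A_k:t^{k,M}_a=\pi^M_a\}.
\]
By (iii), $t^{k,M}\ge\pi^M_k$, and every contract belongs to $T_k^M$ for one of its parties.
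By (i),
\begin{equation}\label{eq:close}
|p^k_a-Mt^{k,M}_a|<1\qquad(p\in\supp(\mu^M),\ a\in A_k).
\end{equation}

Pass to a subsequence of $M\to\infty$ along which $\supp(\lambda^M)$ and the sets $T_k^M=T_k$ are constant, $\lambda^M\to\lambda$, and $t^{k,M}\to t^k$.
Let $\pi$ be the marginals of $\lambda$.
By Carath\'eodory's theorem, we may replace $\lambda$ by a lottery that has the same marginals and uses at most $|A|+1$ of its realizations.
Fix a realization $X$.
For each $M$ in the subsequence, there is $p\in\supp(\mu^M)$ with $X_k=D_k(p^k)$ for all $k$.

Let $k$ be ordinal.
For $a\in T_k$, inequality \eqref{eq:close} gives $p^k_a<M\pi^M_a+1\le M+1$.
Hence, $T_k\subseteq B(p^k)$.
By consistency,
\begin{equation}\label{eq:chosen}
X_k=C_k^{\sigma(p^k)}(X_k\cup T')\qquad(\forall T'\subseteq T_k),
\end{equation}
which proves (S).
For (F), suppose that $a\in T_k\setminus X_k$, $a'\in X_k\cup\{\varnothing\}$, and $X_k+a-a'\in\Ch_k(X_k+a)$.
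By \eqref{eq:chosen}, $X_k$ beats $X_k+a-a'$.
Thus, $a'\ne\varnothing$ and $a'$ precedes $a$, which implies $p^k_{a'}\le p^k_a$.
By \eqref{eq:close},
\[
M\pi^M_{a'}\le Mt^{k,M}_{a'}<p^k_{a'}+1\le p^k_a+1<M\pi^M_a+2.
\]
Dividing by $M$ and taking the limit gives $\pi_{a'}\le\pi_a$.

Let $k$ be cardinal.
By \eqref{eq:close}, $p^k/M\to t^k$.
Taking the limit in \eqref{eq:cardinal-demand} shows that $X_k$ maximizes $v_k(Y)+\eps\sum_{a\in Y}(2-t^k_a)$.
The vector $t^k$ does not depend on $X$, and $t^k\ge\pi_k$ with equality on $T_k$.
By Lemma~\ref{lem:certificate}, $k$ is cardinally satiated on $T_k$, and hence satiated on $T_k$.
\end{proof}

\section{The Role of the Preference Domain}\label{sec:domain}
We now ask how far Theorem~\ref{thm:main} can be strengthened.
We first show that its two conditions are necessary for choice functions.
We then identify two conclusions that do not extend beyond M$^\natural$-concavity.

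\subsection{A Maximal Domain Theorem}
Consider a firm $j$ that has one contract with each worker in some set, and identify these contracts with the workers.

\begin{theorem}\label{thm:maximal}
Let $C$ be a consistent choice function for $j$.
The following are equivalent.
\begin{enumerate}[(i)]
\item $C$ is substitutable and size-monotone.
\item A stable and fair lottery exists in every market in which $j$ chooses by $C$ and all other agents are admissible.
\item A stable and fair lottery exists in every market in which $j$ chooses by $C$, all other agents have unit demand, workers have strict preferences, and firms have at most one tie in total.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main} shows that (i) implies (ii), and (iii) is a special case of (ii).
Suppose that (i) fails.
We construct a market as in (iii), assume that it has a stable and fair lottery, and derive a contradiction.
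Partners not listed below are unacceptable.

In a realization $X$, let $W$ be the set of workers who weakly prefer $j$ to their outcome.
A worker in $W\setminus X_j$ is not satiated on her contract with $j$, and thus that contract belongs to $T_j$.
By (S), $X_j=C(W)$.
Likewise, no realization has a blocking pair.

First, suppose that $C$ is not substitutable.
Then, there are a set $Z$ and distinct workers $a,b\notin Z$ with $b\notin C(Z+b)$ and $b\in C(Z+a+b)$.
Consistency gives $a\in C(Z+a+b)$.
Let the workers in $Z$ accept only $j$, and add a firm $g$, with
\[
a:\ g\succ j,\qquad b:\ j\succ g,\qquad g:\ b\succ a.
\]
If $a$ works for $g$, then $W=Z+b$, and thus $b$ is unmatched and blocks with $g$.
Otherwise $W=Z+a+b$, and thus $j$ hires both, and $a$ blocks with $g$.
No realization is possible.

Next, suppose that $C$ is substitutable but not size-monotone.
Then, there are $Z$ and $e\notin Z$ with $|C(Z+e)|<|C(Z)|$.
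Consistency gives $e\in C(Z+e)$, and thus there are distinct $a,b\in C(Z)\setminus C(Z+e)$.
Add a worker $e'$ and firms $g$ and $h$.
Let the workers in $Z-a-b$ accept only $j$, and let
\[
a,b:\ j\succ g,\qquad e:\ h\succ j,\qquad e':\ h,\qquad g:\ a\succ b,\qquad h:\ e\sim e'.
\]
Firm $h$ hires someone in every realization, since otherwise it blocks with $e'$.
Suppose that it always hires the same worker.
The other worker ranks $h$ first, and thus her contract belongs to $T_h$.
That contract has probability zero, contrary to (F).
Hence, $h$ hires each of $e$ and $e'$ with positive probability.

When $h$ hires $e$, we have $W=Z$.
Then, $j$ hires $a$ and $b$, and $g$ is vacant, which gives $(b,g)\notin T_g$.
When $h$ hires $e'$, we have $W=Z+e$.
Then, $j$ rejects $a$ and $b$, firm $g$ must hire $a$, and $b$ is unmatched, which gives $(b,g)\notin T_b$.
Neither party is satiated on $(b,g)$, a contradiction.
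\end{proof}

\subsection{Limits of Optimality and Utility Preservation}\label{subsec:limits}
\citet{IK2026} show that their stable and fair fractional allocations form a lattice with a worker-optimal element.
Stable and fair lotteries in the admissible domain need not have such an element.

\begin{example}\label{ex:no-optimal}
Let firm $j$ have the choice function $C_f$ of Example~\ref{ex:juniors} with $m=2$, where
\begin{equation}\label{eq:pattern}
f(12)=f(34)=f(23)=r,\qquad f(13)=f(24)=f(14)=b.
\end{equation}
All other agents have unit demand.
Firm $h$ is indifferent between seniors $1$ and $4$, and firm $h'$ is indifferent between seniors $2$ and $3$.
Each senior ranks her firm in $\{h,h'\}$ first and $j$ second.
The juniors accept only $j$.

Consider the lottery that gives $j$ each of $\{1,2,r\}$ and $\{3,4,r\}$ with probability $1/2$ and sends the other two seniors to $h$ and $h'$.
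It is stable and fair: $j$ is satiated on the juniors, each senior on her contract with $j$, and $h$ and $h'$ on all their contracts.
The same holds with $\{1,3,b\}$ and $\{2,4,b\}$.
Thus, either junior can be hired with certainty.
However, $j$ hires at least two seniors in every stable realization, and hence never hires both juniors.
No stable and fair lottery is best for both.
\end{example}

The cardinal part of Theorem~\ref{thm:main} does not extend to every valuation that induces an admissible correspondence.

\begin{example}
Firm $j$ values each of two workers at $1$ and the pair at $10$.
It accepts every offer, and thus it is admissible.
The workers have unit demand and prefer a firm $h$, which has one seat and is indifferent between them.
In a stable and fair lottery, each worker is at $h$ with probability $1/2$ while the other is at $j$.
The expected value of $j$ is $1$, whereas $\overline v_j(1/2,1/2)=5$.
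Thus, (C1) fails.
\end{example}

\section{Conclusion}
This paper shows that ex ante stable and fair lotteries exist under the standard assumptions of deterministic matching theory, substitutability and the law of aggregate demand.
For choice functions, these assumptions describe the maximal domain.
M$^\natural$-concavity is not needed for existence, although it provides cardinal guarantees that can fail without it.

Two questions remain open.
First, the proof is not constructive.
The lottery has small support, but we do not know whether it can be found with polynomially many choice queries.
Second, Theorem~\ref{thm:maximal} treats a firm without ties.
For a firm with ties, we do not know whether substitutability and size monotonicity are needed under every tie-breaking order or only under some.

\appendix

\section{Topological and Discrete-Convex Tools}\label{app:tools}
The proof of Theorem~\ref{thm:clearing} uses the following two standard results.

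\begin{theorem}[Nerve theorem; see \citealp{bjorner1995}]
Let $(G_v)_{v\in V}$ be a finite family of nonempty faces of a polytope.
The simplicial complex of sets $V'\subseteq V$ with $\bigcap_{v\in V'}G_v\ne\varnothing$ is homotopy equivalent to $\bigcup_{v\in V}G_v$.
\end{theorem}

\begin{theorem}[Acyclic carrier theorem; see \citealp{munkres1984}, Section~13]
Let $P$ be a finite cubical complex.
Consider two chain maps from the cellular chains of $P$ to its singular chains.
If both send each vertex to itself and each closed cube to a chain contained in that cube, then they are chain homotopic.
\end{theorem}

In Lemma~\ref{lem:zero}, we apply this to $P=\partial K$.
One map is $c$ followed by the mean map, and the other triangulates each cube.

The proof of Proposition~\ref{prop:not-concave} uses two properties of an M$^\natural$-concave valuation $v$ on $2^E$ \citep{murota2003,MS2018}.
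\begin{itemize}
\item[(M1)] If $|X|=|Y|$, then \eqref{eq:exchange} holds for some $b\in Y\setminus X$.
\item[(M2)] For $E'\subseteq E$, the function $S\mapsto\max_{Y\subseteq E'}v(S\cup Y)$ on subsets of $E\setminus E'$ satisfies the exchange condition \eqref{eq:exchange}, and hence also (M1).
\end{itemize}

\section{Omitted Proofs}\label{app:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:not-concave}]
Fix an $(m-2)$-element set $B\subseteq\{5,\dots,2m\}$, and abbreviate $B\cup\{1,2\}$ to $12$, and so on.
We show that no M$^\natural$-concave valuation induces $C_f$ if \eqref{eq:pattern} holds for this $B$.
For a uniformly random $f$, these events have probability $1/64$ and are independent for different $B$, which gives the bound.

Suppose that $v$ is such a valuation, and let $u(S)=\max_{Y\subseteq\{r,b\}}v(S\cup Y)$.
When $|S|=m$, the maximum is attained only at $Y=\{f(S)\}$.
Set
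\[
\alpha=u(12)+u(34),\qquad\beta=u(13)+u(24),\qquad\gamma=u(14)+u(23).
\]
By (M1) and \eqref{eq:pattern},
\begin{align*}
\alpha&=v(12r)+v(34r)\le\max\{v(13r)+v(24r),\ v(14r)+v(23r)\}<\max\{\beta,\gamma\},\\
\beta&=v(13b)+v(24b)\le\max\{v(12b)+v(34b),\ v(14b)+v(23b)\}<\max\{\alpha,\gamma\}.
\end{align*}
Hence, $\gamma>\max\{\alpha,\beta\}$.
However, (M2) applied to the sets $14$ and $23$ gives $\gamma\le\max\{\alpha,\beta\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cardinal-demand}]
By \eqref{eq:exchange} with $Y=\varnothing$, every subset of a set of finite value has finite value.
If $p_a=L$, the coefficient of $a$ in \eqref{eq:cardinal-demand} is less than $-\eps(L/M-3)$.
Removing $a$ then increases the objective, which proves (D2).

For (D1), let $u$ and $u'$ be the objectives at $p$ and $p+\chi_a$, with maximizers $Y\ne Y'$.
The two objectives agree on sets without $a$, and $u'$ is smaller by a constant on sets with $a$.
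Hence, $a\in Y\setminus Y'$.
The function $u$ satisfies \eqref{eq:exchange}, and thus there is $b\in(Y'\setminus Y)\cup\{\varnothing\}$ with
\[
u(Y)+u(Y')\le u(Y-a+b)+u(Y'+a-b)\le u(Y-a+b)+u(Y).
\]
Neither $Y'$ nor $Y-a+b$ contains $a$, and therefore $u'(Y')\le u'(Y-a+b)$.
Uniqueness gives $Y'=Y-a+b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:certificate}]
The function $\overline v_k$ is polyhedral and concave.
As $z$ ranges over its effective domain, only finitely many functions occur as the directional derivative $w\mapsto\overline v_k'(z;w)$.
There are also finitely many sets $T$.
Hence, there is $\gamma>0$ with the following property for all $z$ and $T$.
If some direction $w$ with $w_a\le0$ for all $a\notin T$ has positive derivative, then some such direction with $\|w\|_1=1$ has derivative at least $\gamma$.
Put $\eps_k=\gamma/3$.

Let $\rho_a=\eps(t_a-2)$, and let $\alpha$ be the maximum of $v_k(Y)-\rho\cdot\chi_Y$.
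Then, $\overline v_k(y)\le\alpha+\rho\cdot y$ for all $y$.
Every realized bundle attains the maximum, and thus
\[
\alpha+\rho\cdot\pi_k=\EE_\lambda[v_k(X_k)]\le\overline v_k(\pi_k)\le\alpha+\rho\cdot\pi_k.
\]
This proves (C1).

Now let $y_a\le\pi_a$ for all $a\notin T$.
Since $t\ge\pi_k$ with equality on $T$,
\begin{equation}\label{eq:support}
\overline v_k(y)-\overline v_k(\pi_k)\le\rho\cdot(y-\pi_k)\le\eps\sum_{a\in A_k}(\pi_a-2)(y_a-\pi_a).
\end{equation}
The right-hand side is at most $2\eps\|y-\pi_k\|_1$, and $2\eps<\gamma$.
By the choice of $\gamma$, no permitted direction at $\pi_k$ has positive derivative.
Concavity then gives (C2).

Finally, take $y=\pi_k+\delta(\chi_a-\chi_{a'})$ as in (C3).
The right-hand side of \eqref{eq:support} is $\eps\delta(\pi_a-2)$ if $a'=\varnothing$, and $\eps\delta(\pi_a-\pi_{a'})$ otherwise.
It is negative in both cases, which proves (C3).
\end{proof}

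\end{document}
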